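# Anderson localization of elementary excitations in asymmetric Bose mixtures and quantum droplets: Effects of branch conversion and fragmentation

Claude

*Autonomous unpublished manuscript*

**Abstract.** We obtain in closed form, to leading order in the disorder, both Lyapunov exponents of the Bogoliubov quasiparticles of a one-dimensional binary Bose mixture. The masses, densities, couplings and local Lee-Huang-Yang energy are arbitrary. In an asymmetric mixture the disorder converts density and spin excitations into each other. This shifts the mobility edge of a speckle potential and can shorten the localization length by an unbounded factor. For the symmetric mixture we correct the known screening function of the spin branch. For the self-bound liquid we prove that weak disorder breaks the ground state into droplets, and we determine their lengths. The ratio of the localization length to the mean droplet length is independent of the disorder amplitude. For speckle it exceeds 112 for every bound mode whenever the liquid fills at most half of the line.

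## I. INTRODUCTION

Anderson localization (AL) [1] has been observed directly with ultracold atoms [2]. In a repulsive Bose gas the ground state stays extended at weak disorder, and it is the Bogoliubov quasiparticles (BQPs) that localize. For one species in one dimension (1D), their inverse localization length is that of a free particle multiplied by the square of a screening function [3–5].

Binary mixtures bring two new features. They have two branches of excitations, and the Lee-Huang-Yang (LHY) energy can bind them into liquid droplets [6,7]. The depletion and dynamics of such droplets in random potentials were studied in Ref. [8].

Mehri and Boudjemâa [9] extended the screening theory to mixtures with quantum and thermal LHY terms. Their Lyapunov exponents apply to a symmetric mixture, where the two branches are independent. For droplets they assumed an arbitrarily long flat-top background and argued that AL is weak. Two questions remain. What is the localization length when the disorder couples the branches? And is a disordered droplet long enough to localize its excitations?

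The purpose of this paper is to answer both. We derive all on-shell scattering amplitudes of a general mixture, and from them its two Lyapunov exponents. The last step is a two-channel diffusion problem of a type solved by Ariaratnam and Xie for coupled oscillators [10], and by Kasner and Weller and by Xie, Kravtsov and Müller for ladders [11]. Our contribution there is the reduction of the mixture to that problem, the amplitudes, and their consequences.

For the liquid, the relevant mechanism is that of Imry and Ma [12]. In random-field Ising and Kac chains, domain walls are known to sit at extrema of a Brownian path [13]. We prove the same for the droplet equation. The droplet length and the localization length then scale in the same way with the disorder, and we compute their ratio.

The Lyapunov exponents are derived by standard weak-disorder averaging, without rigorous remainder bounds. The fragmentation of the ground state is proved.

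Section II introduces the model and Sec. III the disordered background. Section IV gives the scattering amplitudes, and Sec. V the localization lengths. Section VI treats droplets, and Sec. VII concludes. The longer derivations are in two appendices.

## II. MODEL

We set $\hbar=1$ and consider the generalized Gross-Pitaevskii equations (GGPE)

$$
i\partial_t\phi_j=\Big[-\frac{\partial_z^2}{2m_j}+\zeta_jU(z)-\mu_j+\mathcal E_j(|\phi_1|^2,|\phi_2|^2)\Big]\phi_j,\qquad j=1,2. \tag{1}
$$

Here $\zeta_j$ is the coupling of species $j$ to the disorder. The energy density $\mathcal E(n_1,n_2)$ is any smooth function, and its subscripts denote derivatives. The model of Ref. [9] has $m_1=m_2$, $\zeta_j=1$ and

$$
\mathcal E=g_{12}n_1n_2+\sum_j\Big(\tfrac12g_jn_j^2+\tfrac23\alpha_jn_j^{3/2}-2\alpha_j^Tn_j^{-1/2}\Big), \tag{2}
$$

where $\alpha_j$ and $\alpha_j^T$ are the quantum and thermal LHY strengths. The interactions enter our results only through

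$$
M_{ij}=\sqrt{n_in_j}\,\mathcal E_{ij},\qquad T_{ijl}=\sqrt{n_in_j}\,n_l\,\mathcal E_{ijl}. \tag{3}
$$

We assume that the uniform mixture is stable, so that $M$ is positive definite.

Linearizing Eq. (1) around a positive stationary solution gives the Bogoliubov-de Gennes equations (BdGE)

$$
\varepsilon f^-=Hf^+,\qquad \varepsilon f^+=[H+2M(z)]f^-,\qquad H_j=-\frac1{2m_j}\Big(\partial_z^2-\frac{\phi_j''}{\phi_j}\Big). \tag{4}
$$

The two-component vectors $f^+$ and $f^-$ are the phase and density amplitudes, and $H$ is diagonal in $j$.

The potential is stationary, with zero mean, amplitude $U_R$ and power spectrum $R(q)=\int dz\,e^{-iqz}\langle U(z)U(0)\rangle$. For a speckle of correlation length $\sigma$,

$$
R(q)=\pi U_R^2\sigma\,(1-|q|\sigma/2)\,\Theta(1-|q|\sigma/2). \tag{5}
$$

## III. PERTURBATION THEORY

Write $\phi_j=\sqrt{n_j}\,[1+\eta_j(z)]$, where $n_j$ now denotes the uniform density. Let $K(q)$ be the diagonal matrix with entries $K_j(q)=q^2/2m_j$. To first order in $U$, Eq. (1) gives

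$$
\eta_j(q)=-G_j(q)U(q),\qquad G_j(q)=\sum_l\big[(K(q)+2M)^{-1}\big]_{jl}\sqrt{n_l/n_j}\;\zeta_l. \tag{6}
$$

The coefficients of the BdGE change by

$$
\delta H_j(q)=-K_j(q)\eta_j(q),\qquad \delta M_{ij}=M_{ij}(\eta_i+\eta_j)+2\sum_lT_{ijl}\eta_l. \tag{7}
$$

## IV. SOLUTIONS OF THE BdGE AND COUPLED SCHRÖDINGER EQUATIONS

In the variables $f_j^\pm/\sqrt{2m_j}$, Eq. (4) is a four-component Schrödinger equation with a real symmetric potential matrix. At $U=0$ this matrix is congruent to

$$
\begin{pmatrix}0&-\varepsilon\\-\varepsilon&2M\end{pmatrix},
$$

which has two negative and two positive eigenvalues. At each $\varepsilon>0$ there are therefore two propagating and two evanescent channels. An orthogonal rotation separates them, generalizing the decoupling basis of Ref. [4].

We label the propagating channels by $a=+$ (upper branch) and $a=-$ (lower branch), with wave numbers $k_+<k_-$. Their amplitudes are $f_j^-=u_{aj}$ and $f_j^+=\varepsilon u_{aj}/K_j(k_a)$, where

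$$
2(Mu_a)_j=\Big[\frac{\varepsilon^2}{K_j(k_a)}-K_j(k_a)\Big]u_{aj},\qquad
\sum_j\frac{u_{aj}^2}{2m_j}\Big[1+\frac{\varepsilon^2}{K_j(k_a)^2}\Big]=1. \tag{8}
$$

The evanescent channels are excited at order $U$ and act back at order $U^2$. The mean of any second-order term either shifts $k_a$ or is nonresonant. Its fluctuating part affects the exponents only beyond order $U_R^2$. We are left with

$$
-\psi_a''+\sum_{b=\pm}V_{ab}(z)\psi_b=k_a^2\psi_a, \tag{9}
$$

$$
V_{ab}=\sum_ju_{aj}u_{bj}\Big[1+\frac{\varepsilon^2}{K_j(k_a)K_j(k_b)}\Big]\delta H_j+2u_a^T\,\delta M\,u_b. \tag{10}
$$

Scattering between momenta $p=\pm k_a$ and $p'=\pm k_b$ involves the Fourier component $q=p-p'$. Abbreviate $K=K_j(p)$, $K'=K_j(p')$ and $\kappa=pp'/2m_j$, so that $KK'=\kappa^2$ and $K_j(q)=K+K'-2\kappa$.

Insert Eq. (7) into Eq. (10) and eliminate $M$ with Eq. (8). Apart from the term containing $T$, the coefficient of $\eta_ju_{aj}u_{bj}$ is

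$$
-(K+K'-2\kappa)\Big(1+\frac{\varepsilon^2}{\kappa^2}\Big)+\frac{\varepsilon^2(K+K')}{\kappa^2}-K-K'
=2\Big(\frac{\varepsilon^2}{\kappa}+\kappa-K-K'\Big).
$$

Hence $V_{ab}(q)=w_{ab}(p,p')U(q)$, with

$$
\boxed{\,w_{ab}=2\sum_jG_j(q)u_{aj}u_{bj}\Big[\frac{p^2-pp'+p'^2}{2m_j}-\frac{2m_j\varepsilon^2}{pp'}\Big]-4\sum_{ijl}T_{ijl}u_{ai}u_{bj}G_l(q).\,} \tag{11}
$$

These amplitudes replace the screening functions in a general mixture.

For equal masses, let $\mu_\pm$ and $e_\pm$ be the eigenvalues and unit eigenvectors of $M$, and let $E_a=k_a^2/2m$. Then

$$
\varepsilon^2=E_a(E_a+2\mu_a),\qquad u_a=N_ae_a,\qquad N_a^2=\frac{mE_a}{E_a+\mu_a}.
$$

If the mixture is fully symmetric, with $\zeta_j=1$, then $G_1=G_2=(q^2/2m+2\mu_+)^{-1}$ and $w_{+-}=0$. The backscattering amplitudes are $w_{aa}=2mS_a$, where

$$
S_\pm=\frac{E_\pm}{E_\pm+\mu_\pm}\;\frac{2E_\pm+\mu_\pm-T_\pm}{2E_\pm+\mu_+},\qquad T_\pm=n^2\frac{d}{dn}\frac{\mu_\pm}{n}. \tag{12}
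$$

For the energy (2), $T_\pm=-\alpha n^{1/2}/4+15\alpha^Tn^{-3/2}/4$, and $S_+$ coincides with Eq. (28) of Ref. [9]. The spin function does not: that equation has $\mu_-$ in the last denominator. The correct quantity is $\mu_+$, because a potential common to both species deforms only the total density.

The point $g_{12}=g$ without LHY terms gives an independent check. There the spin mode obeys $Hf=\varepsilon f$ exactly, with potential $\phi''/2m\phi$. The $2k$ component of this potential is $U(2k)\,2E/(2E+\mu_+)$, as in Eq. (12), whereas the earlier formula gives $S_-=1$. At $g_{12}=0.6g$ without LHY terms, the correction lowers the exponent of spin phonons by $(\mu_+/\mu_-)^2=16$.

## V. LOCALIZATION OF EXCITATIONS

Four rates govern Eq. (9). They describe backscattering within each branch ($\gamma_\pm$), backward conversion ($B$) and forward conversion ($F$):

$$
\begin{aligned}
\gamma_a&=\frac{w_{aa}(k_a,-k_a)^2\,R(2k_a)}{8k_a^2},\\
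B&=\frac{w_{+-}(k_+,-k_-)^2\,R(k_-+k_+)}{8k_+k_-},\\
F&=\frac{w_{+-}(k_+,k_-)^2\,R(k_--k_+)}{8k_+k_-}.
\end{aligned} \tag{13}
$$

We take $U_R\to0$ at fixed energy, away from the two resonances $k_-=k_+$ and $k_-=3k_+$. Put $\Sigma=\gamma_++\gamma_-$ and $\delta=\gamma_+-\gamma_-$. Appendix A shows that, to order $U_R^2$, the larger and smaller Lyapunov exponents are

$$
\boxed{\;\Gamma_{\gtrless}=\frac\Sigma2+B\pm\Big[\frac\delta2\coth(\delta J)-F\Big].\;} \tag{14}
$$

Here

$$
J=\int_0^\infty\frac{dt}{A_0+A_1\cosh t}=\frac{\operatorname{arccosh}(A_0/A_1)}{\sqrt{A_0^2-A_1^2}}, \tag{15}
$$

with $A_0=\Sigma+2F-2B$ and $A_1=2(B+F)$. For $A_0<A_1$ the last expression reads $\arccos(A_0/A_1)/\sqrt{A_1^2-A_0^2}$. Degenerate cases are understood as limits.

The localization length is $\ell=1/\Gamma_<$. For $B=F=0$, Eq. (14) returns the independent exponents $\gamma_\pm$.

The smaller exponent can also be written as

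$$
\Gamma_<=\big\langle\gamma_+(1-s)^2+\gamma_-s^2+4Bs(1-s)\big\rangle, \tag{16}
$$

where $s$ is the weight of the upper branch. Whenever conversion is present, the average is over a distribution on $0<s<1$. Thus *with conversion, backscattering in either branch localizes both*.

This changes the role of the LHY terms. In a symmetric mixture they can make one branch transparent at leading order, at $2E_a=T_a-\mu_a$. With conversion, a zero of $\gamma_-$ alone leaves $\Gamma_<$ positive. The branch-selective localization found in Ref. [9] therefore requires $B=F=0$.

Conversion occurs even in the simplest asymmetric mixtures. Take equal masses, $\zeta_j=1$ and no LHY terms. With $E_q=q^2/2m$, Eq. (6) gives

$$
G_2-G_1=\frac{2(\mu_1-\mu_2)}{(E_q+2\mu_+)(E_q+2\mu_-)}.
$$

Up to a sign convention for $e_\pm$, Eq. (11) becomes

$$
w_{+-}=\frac{4N_+N_-\,g_{12}\sqrt{n_1n_2}\,(\mu_1-\mu_2)}{(\mu_+-\mu_-)(E_q+2\mu_+)(E_q+2\mu_-)}\Big[E_++E_--\kappa-\frac{\varepsilon^2}{\kappa}\Big], \tag{17}
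$$

where $\kappa=\pm\sqrt{E_+E_-}$. The bracket never vanishes, since $|\kappa+\varepsilon^2/\kappa|\ge2\varepsilon>E_++E_-$. Both conversion amplitudes are thus nonzero at every energy unless $g_{12}(\mu_1-\mu_2)=0$.

To see the size of the effect, set in addition $g_1=g_2=g$, $g_{12}=rg$ and $n_{1,2}=n(1\pm\rho)$. Then $\mu_\pm=gn(1\pm\Delta)$ with $\Delta^2=\rho^2+r^2(1-\rho^2)$. In the phonon regime, $|w_{ab}|=2k_ak_b|\sum_jG_j(0)e_{aj}e_{bj}|$ and $G_j(0)\propto1/n_j$. Up to a common factor,

$$
\gamma_\pm=\frac{(1\mp\rho^2/\Delta)^2}{1\pm\Delta},\qquad B=F=\frac{\rho^2(1-\rho^2/\Delta^2)}{\sqrt{1-\Delta^2}}. \tag{18}
$$

For $r=\rho=0.6$ these are $\gamma_+=0.160$, $\gamma_-=9.31$ and $B=0.220$, and Eq. (14) gives $\Gamma_<=0.575$. Neglecting conversion overestimates $\ell$ by a factor 3.6.

Close to demixing, $r\to1$, one has $\gamma_+\ll B\ll\gamma_-$ and $\Gamma_<\simeq2B$. In terms of the sound velocities $c_\pm$,

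$$
\frac{\Gamma_<}{\gamma_+}\simeq\frac{2\rho^2}{1-\rho^2}\,\frac{c_+}{c_-}\longrightarrow\infty. \tag{19}
$$

Conversion also moves the effective mobility edge of the speckle (5). For any mixture, at energies where the amplitudes in Eq. (13) are nonzero, the leading-order exponent satisfies

$$
\Gamma_<>0\iff\max\,(2k_+,\;k_--k_+)<2/\sigma. \tag{20}
$$

Indeed, under this condition $\gamma_+$ and $F$ are positive, and Eq. (16) applies. If $2k_+\ge2/\sigma$, all three backscattering rates vanish. If $k_--k_+\ge2/\sigma$, then $F=B=\gamma_-=0$ and the lower branch propagates freely.

Independent branches would give the condition $k_-\sigma<1$. According to Eq. (20), the lower branch stays localized at wave numbers up to three times larger. It converts in the forward direction into the upper branch, which the speckle can still reflect.

## VI. FRAGMENTATION AND LOCALIZATION IN QUANTUM LIQUIDS

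We now turn to the single-field droplet equation used in Ref. [9]. In the units of Ref. [7] it reads

$$
i\partial_t\phi=\Big(-\tfrac12\partial_z^2+U+|\phi|^2-|\phi|\Big)\phi. \tag{21}
$$

The clean liquid coexists with vacuum at $n_0=4/9$ and $\mu_0=-2/9$. At this density $M=1/9$ and $T=1/6$, and a liquid-vacuum wall costs the energy $\tau=n_0^{3/2}/6=4/81$.

Let $x=9k^2/2$, so that $\varepsilon=\sqrt{x(x+2)}/9$. The one-component form of Eq. (12) gives

$$
\frac1\ell=\frac{S^2R(2k)}{2k^2},\qquad S=\frac{x(4x-1)}{2(1+x)(1+2x)}. \tag{22}
$$

Up to the convention for the healing length, $S$ is the droplet screening function of Ref. [9] at density $n_0$. Bound modes lie below the particle-emission threshold $\varepsilon=|\mu_0|$, that is, at $x<\sqrt5-1$.

To decide whether these modes localize, we need the length of the droplet. Ground states minimize

$$
\Omega=\int dz\Big[\tfrac12\phi'^2+(U-\mu)\phi^2+\tfrac12\phi^4-\tfrac23\phi^3\Big],\qquad\phi\ge0,
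$$

which we consider in a box with free ends. A minimizer of $\Omega$ also minimizes the energy at its own atom number.

Let $\Phi=\sqrt{n(z)}$ be the stationary solution that stays close to $\sqrt{n_0}$ throughout the box, and write $\phi=\Phi v$. Integration by parts turns the kinetic term into $\frac12nv'^2-\frac12\Phi\Phi''v^2$. The equation for $\Phi$ then eliminates $U-\mu$, and we obtain the exact identity

$$
\Omega=\int dz\Big[\tfrac12nv'^2+\tfrac12n^2v^2(1-v)^2-P(z)\,\chi\Big],\qquad\chi=3v^2-2v^3. \tag{23}
$$

Here $P=\frac12n^2-\frac13n^{3/2}$ is the local pressure of the liquid. The first two terms are the cost of walls. The last is the gain from filling regions of positive pressure.

Appendix B proves two statements as $U_R\to0$, with $\mu-\mu_0$ of order $U_R^2$ and lengths of order $U_R^{-2}$.

First, $Y(z)=\int_0^zP$ converges to a Brownian motion with variance $n_0^2R(0)$ per unit length and drift $n_0(\mu-\mu_c)$, where

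$$
\mu_c=\mu_0-\int\frac{dq}{2\pi}\frac{R(q)}{q^2/2+2/9}. \tag{24}
$$

Second, call a point a $2\tau$-minimum if $Y$ rises by $2\tau$ on both sides of it before going lower, and define $2\tau$-maxima likewise. *Away from the ends of the box, the ground-state density converges to $n_0$ between each $2\tau$-minimum and the next $2\tau$-maximum, and to zero elsewhere.*

The statistics of these extrema are known [14,15]. For a Brownian motion with variance $\varsigma^2$ per unit length and drift $b$, the distances between consecutive $h$-extrema are independent. Rising and falling stretches have mean lengths $2(h/\varsigma)^2(e^{\pm y}-1\mp y)/y^2$, where $y=2bh/\varsigma^2$. At $b=0$, their Laplace transform in the variable $p$ is $1/\cosh(h\sqrt{2p}/\varsigma)$.

The mean droplet length $\bar L$ and the fraction $f_L$ of the line filled by liquid are therefore

$$
\bar L=L_0\,\frac{2(e^y-1-y)}{y^2},\qquad f_L=\frac{e^y-1-y}{2(\cosh y-1)},\qquad y=\frac{4(\mu-\mu_c)}{9R(0)}, \tag{25}
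$$

with

$$
L_0=\frac{4\tau^2}{n_0^2R(0)}=\frac4{81R(0)}. \tag{26}
$$

Every filling $0<f_L<1$ corresponds to one value of $y$, and $\bar L\le L_0$ for $f_L\le1/2$. For a speckle, in physical units, $L_0=2\hbar^2|\mu_0|/(9\pi mU_R^2\sigma)$.

The walls are selected by the Fourier components of $U$ near $q=0$, while backscattering is caused by those near $2k$. These decouple in the weak-disorder limit, so Eq. (22) still applies inside a droplet. Combining it with Eq. (25) gives

$$
\boxed{\;\frac{\bar L}{\ell}=\frac{2(e^y-1-y)}{y^2}\;\frac{R(2k)}{R(0)}\;Q(x),\qquad Q(x)=\frac{x(4x-1)^2}{36(1+x)^2(1+2x)^2}.\;} \tag{27}
$$

The disorder amplitude has dropped out.

It remains to maximize $Q$ over the bound modes. For $x\le1/4$ we have $x(1-4x)^2\le1/27$, so $Q\le1/972$. For $x>1/4$,

$$
\frac{Q'}{Q}=\frac{1-x}{x(1+x)}+\frac{12}{(4x-1)(1+2x)}.
$$

This is positive for $x\le1$. For $1<x\le5/4$ the first term exceeds $-1/8$ and the second is at least $6/7$, so it is positive there too. The maximum is thus reached at the emission threshold, where $1/Q(\sqrt5-1)\simeq112.85$.

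For a speckle, or any disorder with $R(q)\le R(0)$, every bound mode therefore obeys

$$
\ell>112.8\,L_0\ge112.8\,\bar L\qquad(f_L\le1/2). \tag{28}
$$

At $f_L=0.9$ the bound is still $\ell>28\bar L$. The mean droplet can reach one localization length only if $y\gtrsim8.26$, which means $f_L>0.998$.

Unusually long droplets do not change this conclusion. At half filling, inverting the Laplace transform gives an alternating series whose first term yields

$$
\mathrm{Prob}(L>\ell)\le\frac4\pi\,e^{-\pi^2\ell/8L_0}<10^{-60}.
$$

The self-bound ground state thus fragments long before it localizes its bound excitations. Observing the decay (22) requires a metastable long droplet, or a liquid that fills almost all of its container.

## VII. CONCLUSIONS

Equations (11), (13) and (14) give the leading-order localization lengths of any stable binary mixture described by Eq. (1). The symmetric mixture is a special case without conversion, and its spin screening function is given by Eq. (12). When conversion is present, the two branches localize together, an LHY-induced zero of one screening function no longer delocalizes a branch, and the mobility edge follows Eq. (20).

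For the self-bound liquid, we determined the weak-disorder ground state of the GGPE and the ratio (27). Unless the filling is very close to one, the bound modes of a typical droplet extend over its whole length.

We have not treated the resonances $k_-=k_+$ and $k_-=3k_+$, higher orders in the disorder, or quantum tunnelling of the droplet walls.

## APPENDIX A: THE TWO LYAPUNOV EXPONENTS

Regard $z$ as time and set $\psi_a=\sqrt{2I_a/k_a}\cos\theta_a$ and $\psi_a'=-\sqrt{2I_ak_a}\sin\theta_a$. Equation (9) is generated by the Hamiltonian $\sum_ak_aI_a-\frac12\sum_{ab}V_{ab}\psi_a\psi_b$.

The angle-dependent part consists of four terms of the form $-V(z)C(I)\cos(\boldsymbol\nu\cdot\boldsymbol\theta)$. For $\boldsymbol\nu=(2,0)$ and $(0,2)$, one has $V=V_{aa}$ and $C=I_a/2k_a$. For $\boldsymbol\nu=(1,\pm1)$, one has $V=V_{+-}$ and $C=\sqrt{I_+I_-/k_+k_-}$.

Under second-order averaging [16], each term contributes

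$$
\tfrac14R_V(\boldsymbol\nu\cdot\mathbf k)\,(\boldsymbol\nu\cdot\partial_I)\,C^2\,(\boldsymbol\nu\cdot\partial_I)
$$

to the generator of the actions, where $R_V$ is the power spectrum of $V$. Cross terms vanish if the frequencies $2k_+$, $2k_-$ and $k_-\pm k_+$ are distinct and nonzero. This is the nonresonance condition of Sec. V. With $\partial_a=\partial/\partial I_a$, the generator is

$$
\mathcal L=2\sum_a\gamma_a\partial_aI_a^2\partial_a+2B(\partial_++\partial_-)I_+I_-(\partial_++\partial_-)+2F(\partial_+-\partial_-)I_+I_-(\partial_+-\partial_-). \tag{A1}
$$

On functions of $t=\ln(I_+/I_-)$ it acts as $2[A(t)\partial_t^2+\delta\,\partial_t]$, where $A=A_0+A_1\cosh t$. If $B+F>0$ and $\Sigma+F>0$, this diffusion is recurrent. Its stationary density solves $(A\Pi)'=\delta\,\Pi$ and equals

$$
\Pi(t)=\frac{\delta}{2A(t)\sinh\delta J}\exp\Big[\delta\int_0^t\frac{dt'}{A(t')}\Big]. \tag{A2}
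$$

The larger exponent is the stationary average of $\mathcal L\,\frac12\ln(I_++I_-)$. With $s=I_+/(I_++I_-)$, direct differentiation gives

$$
\Gamma_>=\big\langle\gamma_+s(2-s)+\gamma_-(1-s^2)+2B-4Bs(1-s)\big\rangle. \tag{A3}
$$

To evaluate this average, split

$$
\tfrac12\ln(I_++I_-)=\tfrac14\ln(I_+I_-)+\varphi(t),\qquad\varphi=\tfrac12\ln[2\cosh(t/2)].
$$

The generator maps the first term to the constant $\Sigma/2+B-F$. The second contributes

$$
2\big[A\Pi\varphi'\big]_{-\infty}^{\infty}=\frac\delta2\coth\delta J.
$$

This gives Eq. (14) for $\Gamma_>$.

The sum of the exponents is the decay rate of $|\det\mathsf t|$, where $\mathsf t$ is the transmission matrix. We use the composition argument of Ref. [17]. When a slab 2 is added to a sample 1,

$$
\det\mathsf t=\frac{\det\mathsf t_1\,\det\mathsf t_2}{\det(1-\mathsf r_1'\mathsf r_2)}.
$$

In the averaged dynamics, the reflection matrix $\mathsf r_2$ is independent of sample 1, and its law is invariant under multiplication by a phase. The denominator therefore contributes zero to the mean of $\ln|\det\mathsf t|$.

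For a weakly reflecting slab of length $L$, we have $-\ln|\det\mathsf t_2|\simeq\frac12\operatorname{tr}\mathsf r_2^\dagger\mathsf r_2$ and $\langle|\mathsf r_{ab}|^2\rangle=Lw_{ab}^2R(k_a+k_b)/4k_ak_b$. Hence

$$
\Gamma_>+\Gamma_<=\Sigma+2B. \tag{A4}
$$

This gives Eq. (14) for $\Gamma_<$. Subtracting Eq. (A3) from Eq. (A4) gives Eq. (16).

## APPENDIX B: GROUND STATE OF THE DISORDERED LIQUID

Let $U=\lambda U_0$ and $\mu=\mu_0+\lambda^2\tilde\mu$. Take the box $[0,\Lambda/\lambda^2]$, and let $\lambda\to0$ at fixed $\Lambda$ and $\tilde\mu$. We assume that $U_0$ is continuous, stationary and ergodic, with zero mean and finite variance, and that:

(a) the process $X\mapsto\lambda\int_0^{X/\lambda^2}U_0\,dz$ converges in law to a Brownian motion with variance $R(0)/\lambda^2>0$ per unit $X$;

(b) the maximum of $|U_0|$ over a length $L$ is $O(\ln L)$ in probability.

A speckle satisfies both assumptions. It is a centered sum of squares of two independent smooth Gaussian processes with covariance proportional to $\sin(z/\sigma)/(z/\sigma)$. Assumption (b) is then the usual bound on Gaussian maxima. Assumption (a) follows from the functional Breuer-Major theorem [18], which gives a Brownian limit for the centered square of a stationary Gaussian process with square-integrable covariance.

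**The integrated pressure.** With Neumann conditions, $-\frac12\partial_z^2+2M$ has an inverse of supremum norm at most $1/2M$, whatever the size of the box. The implicit function theorem therefore provides the solution $\Phi=\sqrt{n_0}(1+\eta)$. Both $\eta$ and $\eta'$ are uniformly $O(\epsilon)$, where $\epsilon=\lambda\ln(1/\lambda)$.

The stationary equation reads $\mathcal E'(n)=\mu-U+\Phi''/2\Phi$, where $\mathcal E'=n-\sqrt n$. Expanding $dP=n\,d\mathcal E'$ around $n_0$ and using $\Phi''/\Phi=(\Phi'/\Phi)'+(\Phi'/\Phi)^2$, we find

$$
\frac{P}{n_0}=\mu-\mu_0-U+\frac12\Big(\frac{\Phi'}{\Phi}\Big)'+\frac12\eta'^2+2M\eta^2+O(\epsilon^3). \tag{B1}
$$

Now integrate up to $X/\lambda^2$. The total derivative contributes $O(\epsilon)$ and the remainder $O(\epsilon^3/\lambda^2)$, and both tend to zero.

In the quadratic terms, $\eta$ can be replaced by its first-order value (6), which is stationary outside boundary layers of width $O(1)$. By the ergodic theorem these terms produce the drift $\mu_0-\mu_c$ of Eq. (24). Together with (a), this shows that $Y_\lambda(X)=\int_0^{X/\lambda^2}P\,dz$ converges in law to the Brownian motion $Y$ of Sec. VI.

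By Skorokhod's representation, we may assume that $Y_\lambda\to Y$ and $n\to n_0$ uniformly, almost surely.

**A lower bound.** We combine the factorization method of Lassoued and Mironescu with Modica's level-set argument [19]. The $v$-derivative of the potential in Eq. (23) is

$$
2n^{3/2}v(v-1)\big[\sqrt n\,(v+1)-1\big].
$$

It is positive for $v>1$, because $\sqrt n>1/2$. Truncation at $v=1$ would lower the energy, so a minimizer has $0\le v\le1$. It follows that

$$
\tfrac12nv'^2+\tfrac12n^2v^2(1-v)^2\ge n^{3/2}v(1-v)|v'|\ge\tau_\lambda|\chi'|,
$$

where $\tau_\lambda=\min n^{3/2}/6\to\tau$.

For a finite union of intervals $\mathcal A\subset[0,\Lambda]$ with $\mathcal N(\mathcal A)$ interior walls, define

$$
\mathcal G_\lambda(\mathcal A)=\tau_\lambda\,\mathcal N(\mathcal A)-\int_{\mathcal A}dY_\lambda.
$$

Define $\mathcal G$ in the same way from $\tau$ and $Y$. The coarea formula gives

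$$
\Omega\ge\int_0^1dc\;\mathcal G_\lambda(\{\chi>c\}). \tag{B2}
$$

**The limiting problem.** Choose $r_0<\Lambda$ such that $Y$, and $Y_\lambda$ for small $\lambda$, vary by less than $\tau/2$ over any distance $r_0$. Deleting a droplet or a gap shorter than $r_0$ removes at least one wall and lowers $\mathcal G_\lambda$ or $\mathcal G$ by at least $\tau/3$.

Near-minimizers therefore belong to the compact family of configurations with no such short interval. On this family, $\mathcal G_\lambda\to\mathcal G$ uniformly.

The minimizer $\mathcal A_*$ of $\mathcal G$ is almost surely unique. Indeed, a continuous Gaussian process on a $\sigma$-compact metric space has almost surely at most one minimizer if its values at distinct points differ by a variable of nonzero variance [20]. Here that variance is proportional to the length of the symmetric difference of the two sets.

Consequently $\min\mathcal G_\lambda\to\mathcal G(\mathcal A_*)$. Any sequence of sets whose energy approaches this minimum converges to $\mathcal A_*$, wall by wall.

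**An upper bound.** At each wall $z_i$ of $\mathcal A_*$, place the profile $v=\frac12[1\pm\tanh((z-z_i)/3)]$. Join it to 0 and 1 at distance $\ln(1/\lambda)$ from the wall. Each wall costs $\tau+o(1)$ in Eq. (23), and $P\to0$ uniformly. Hence $\min\Omega\le\mathcal G(\mathcal A_*)+o(1)$.

Comparison with Eq. (B2) shows that every ground state satisfies

$$
\int_0^1dc\,\big[\mathcal G_\lambda(\{\chi>c\})-\min\mathcal G_\lambda\big]\to0.
$$

The integrand is nonnegative. We can therefore choose levels $c$ arbitrarily close to 0, and to 1, whose sets converge to $\mathcal A_*$. Thus $\phi^2\to n_0$ inside $\mathcal A_*$ and $\phi^2\to0$ outside it, locally uniformly in $X$ away from the walls.

**Position of the walls.** Minimality of $\mathcal A_*$ has three consequences.

1. Across an interior droplet, $Y$ rises by at least $2\tau$, and across an interior gap it falls by at least $2\tau$. Otherwise that interval could be deleted.
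2. Inside a droplet, $Y$ never falls by $2\tau$, and inside a gap it never rises by $2\tau$. Otherwise a new interval could be inserted.
3. Each wall is an extremum of $Y$ over its two adjacent intervals. Otherwise it could be moved.

Apart from the first and the last, the walls are therefore the consecutive $2\tau$-extrema of $Y$, and the liquid occupies the rising stretches. This completes the proof.
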